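\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Hilbert schemes, Hecke operators and the Mumford relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\pol}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\fock}{\mathcal F}
\newcommand{\efock}{\widetilde{\mathcal F}}
\newcommand{\lehn}{\mathfrak L}
\newcommand{\IM}{\mathcal I\mathcal M}
\newcommand{\half}{\lfloor n/2\rfloor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ev}{ev}

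\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give generators and relations for the rational cohomology ring of the
Hilbert scheme of $n$ points on any smooth quasi-projective surface.
Costello and Grojnowski showed that this ring is a quotient of the algebra
of integrals of motion of a Calogero-Sutherland system. We determine the kernel.

The relations are obtained by applying $m$ Hecke operators to the Chern class
identities of a tautological bundle. On a projective surface they are the
Mumford relations which come from Ext groups with ideal sheaves of $m$ points.

We prove that the relations with $m\le n/2$ are complete, and that for every
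surface and every $n\ge2$ this bound cannot be lowered.
\end{abstract}

\section{Introduction}

This paper gives a presentation of the cohomology ring of the Hilbert scheme
$X^{[n]}$ of $n$ points on a smooth surface $X$. The main idea is to regard
a linear functional on tautological classes as a Laurent polynomial, which
has no pole exactly when the functional comes from a homology class of
$X^{[n]}$. Completeness of a set of relations then becomes a statement about
removable singularities.

We first recall the problem and what is known about it.

\medskip
Let $X$ be a smooth connected quasi-projective complex surface, with
cohomology $H=H^*(X,\Q)$ and canonical class $K$. By \cite{groj,nak} the sum
$\fock=\oplus_n\fock^n$ of the spaces $\fock^n=H^*(X^{[n]},\Q)$ is a Fock
space, on which the boundary divisor acts as a Calogero-Sutherland Hamiltonian
\cite{lehn}. The main theorem of Costello and Grojnowski \cite{CG} says that
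the integrals of motion of this Hamiltonian form a commutative algebra
$\IM_K$, whose image in $\End\fock^n$ is the ring $H^*(X^{[n]})$.

They also show that $\IM_K$ is freely generated by the Chern character
operators of \cite{lehn,lqw}. So it is the complexification of the free
commutative superalgebra $R=\Sym H[y]$. We write $P(g)$ for the generator
attached to $g\in H[y]$, and put $R_n=R/(P(1)-n)$. If
$Z\subset X^{[n]}\times X$ is the universal subscheme, the surjection in
question is
\begin{equation}\label{ev}
\ev_n:R_n\to H^*(X^{[n]},\Q),\qquad
P(\gamma y^k)\mapsto k!\int_X\gamma\,\big(\ch(\Oo_Z)\td_X\big)_{k+2}.
\end{equation}
The problem is to find generators for its kernel $J_n$.

\medskip
For $X=\C^2$, Lehn and Sorger \cite{LS1} give relations indexed by partitions,
which are to be computed in the class algebras of symmetric groups; the minimal
relations of low degree are studied in \cite{BCP}. For $K=0$ there is the model
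of \cite{LS2}. For an arbitrary projective surface, Li and Shi \cite{LiShi} and
Mozgovoy \cite{moz} have recently expressed each generator of $R$ in terms of
Heisenberg operators, and a linear basis of $J_n$ is implicit in the stability
theorem of \cite{lqw2}. These results determine the ring, but they do not write
the relations as polynomials in the generators.

The model for such a result is the moduli space of bundles on a curve. There
Mumford's relations, which say that certain Chern classes vanish above the
rank, and their generalizations are complete \cite{kirwan,EK}. Relations of this
kind are used for one-dimensional sheaves on $\PP^2$ in \cite{KLMP}. Relations
of Hall algebra type appear for non-commutative Hilbert schemes in
\cite{franzen} and for Quot schemes of curves in \cite{JL}.

\bigskip
Our relations have two ingredients. Let $\gamma_0=1,\gamma_1,\dots$ be a
homogeneous basis of $H$, and let
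$\alpha=\sum\alpha_i\gamma_i=\alpha_0+\bar\alpha$ be a generic element.
Put
\begin{equation}\label{C}
C_n(\alpha)=\exp P\big(\log(\alpha+y)\big)
:=\alpha_0^n\exp P\Big(\log\Big(1+\frac{\bar\alpha+y}{\alpha_0}\Big)\Big)
\in R_n[\bar\alpha]((\alpha_0^{-1})).
\end{equation}
For $\alpha=s+c_1(L)$ this maps to the Chern polynomial
$\sum s^{n-k}c_k(L^{[n]})$ of a tautological bundle. The \emph{singular
coefficients} of such a series are the coefficients of the monomials containing
a negative power of $\alpha_0$, together with the coefficient of the monomial
$1$. They vanish exactly when the series is a polynomial in $\alpha$ without
constant term.

The second ingredient is the family of Hecke operators, which add a point.
Define $\mathsf P(g)\in R\otimes H_c^*(X)$ by
$\int_X\gamma\,\mathsf P(g)=P(\gamma g)$. Let $\I$ be the formal class of rank
one with $\ch\I=1-\td_X^{-1}\mathsf P(e^y)$, and put
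$Y(u)=\sum_kc_k(\I)u^{1-k}$. For $g\in H[y]$ define $T(g):R\to R$ by
\begin{equation}\label{T}
T(g)\prod_iP(h_i)=\int_X\Res_u\;Y(u)\,g(-u-K)\prod_i\big(P(h_i)-h_i(-u-K)\big),
\end{equation}
where $\Res_u$ is the coefficient of $u^{-1}$. It is immediate that
\begin{equation}\label{PT}
[P(h),T(g)]=T(hg),
\end{equation}
so $T(g)$ induces a map $R_{n-1}\to R_n$.

\begin{theorem}\label{main}
Let $0\le m<n$, and let $M_{n,m}\subseteq R_n$ be the ideal generated by the
singular coefficients of the series
$$T(g_1)\cdots T(g_j)\,C_{n-j}(\alpha),\qquad 0\le j\le m,\quad g_i\in H[y].$$
Then $M_{n,m}\subseteq J_n$, with equality if and only if $m\ge\half$.
In particular
$$H^*(X^{[n]},\Q)\cong R_n/M_{n,\half}.$$
\end{theorem}

For projective $X$ there is a geometric form of the theorem. Let
$W\subset X^{[m]}\times X$ be a second universal subscheme. Replacing $\Oo_Z$
by $1-\I_W^\vee\otimes\I$ in \eqref{ev} and \eqref{C} gives a series
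$A_{n,m}(\alpha)$ with coefficients in $R_n\otimes H^*(X^{[m]})$. For
$\alpha=s+c_1(L)$ it maps to the Chern polynomial of the class
$$E_L=\chi(L)-\chi(\I_W,\I_Z\otimes L)$$
of rank $n+m$. The vanishing of the Chern classes of $E_L$ above the rank is
known from the work of Carlsson and Okounkov \cite{CO}. We call the singular
coefficients of the series $\int_{X^{[m]}}w\,A_{n,m}(\alpha)$, for
$w\in H^*(X^{[m]})$, the \emph{Mumford relations} from $X^{[m]}$.

\begin{theorem}\label{mumford}
Let $X$ be projective and $n\ge1$. The Mumford relations from
$X^{[0]},\dots,X^{[\half]}$ generate $J_n$. Those from $X^{[\half]}$ cannot be
omitted.
\end{theorem}

Sections 2 and 3 are algebraic. In section 2 we enlarge the Fock space by
allowing negative divided powers of one generator. Section 3 contains the main
step, a removable singularity theorem for functions on a space of power series.
In section 4 we identify $R_n$ with a weight space of the enlarged Fock space.
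In section 5 we degenerate the integrals of motion to the vector fields of
section 3 and prove theorem \ref{main}. Section 6 deduces theorem \ref{mumford}.

\subsection{Notation.}

We work with super vector spaces over $\Q$; commutativity and brackets are meant
in the super sense. Put $\bar H=H^{>0}$. A \emph{generic element} of $H$ is a sum
$\sum\alpha_i\gamma_i$ in which $\alpha_i$ is an indeterminate of the same parity
as $\gamma_i$, and $\Q[\alpha]$ is the free commutative algebra on its coordinates
$\alpha_i$. Generic elements are even. An identity which is linear in
$\gamma\in H$ is written for even $\gamma$; the odd case is obtained by
multiplying $\gamma$ by an odd parameter. For a series $v(z)$ we write
$v'=z\,dv/dz$.

\section{The extended Fock space}\label{sec_fock}

In this section $H=\Q\oplus\bar H$ is any finite dimensional connected graded
commutative algebra. We define the extended Fock space and identify its dual
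with a space of Laurent polynomials.

\subsection{Negative divided powers}

Let $\fock$ be the free commutative algebra on generators $p_k(\gamma)$, $k\ge1$,
linear in $\gamma\in H$. We give $p_k(\gamma)$ \emph{weight} $k$ and
\emph{degree} $2k-2+\deg\gamma$. Write $p=p_1(1)$ and $\fock=\fock'[p]$, where
$\fock'$ is generated by the remaining $p_k(\gamma_i)$. Define
$$\efock=\bigoplus_{j\in\Z}\fock'\,p^{(j)},\qquad
p\cdot p^{(j)}=(j+1)p^{(j+1)},\qquad \partial_p\,p^{(j)}=p^{(j-1)},$$
where $p^{(j)}$ has weight $j$ and degree $0$. Each weight space $\efock^n$ is
finite dimensional in each degree. There is a surjection $\efock\to\fock$ which
sends $p^{(j)}$ to $p^j/j!$ for $j\ge0$, and to $0$ for $j<0$.

Call an operator on $\fock$ \emph{admissible} if it is homogeneous for the weight
and is killed by a power of $\ad p$. Such an operator is uniquely
$\sum D_{ab}\,p^a\partial_p^b$ with $D_{ab}\in\End\fock'$, and only finitely many
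$D_{ab}$ are non-zero on a given vector. The same formula defines an operator on
$\efock$. As $[\partial_p,p]=1$ on $\efock$, this extension respects composition.

\subsection{The dual space}

Let $\xi=\sum_{k\ge1}\xi_kz^k$, where the $\xi_k=\sum_i\xi_{k,i}\gamma_i$ are
generic elements of $H$. Put $\pol=\Q[\xi_1,\xi_2,\dots]$ and $t=\xi_{1,0}$.
Give $\xi_{k,i}$ the weight and degree of $p_k(\gamma_i)$, and \emph{length} $1$.
For an $H$-valued series $v$, let $\partial_v$ be the derivative in the direction
$\dot\xi=v$. Put
$$\E(\xi)=\exp\sum_{k\ge1}p_k(\xi_k)/k.$$
We regard this as a series with coefficients in $\efock$ by replacing its factor
$e^{tp}$ with $\sum_{j\in\Z}t^jp^{(j)}$. The identities $\partial_p\E=t\E$ and
$p\,\E=\partial_t\E$ remain true. Let $\E_n$ be the part with coefficients in
$\efock^n$. Comparing monomial bases gives:

\begin{lemma}\label{dual}
The map $\lambda\mapsto\lambda(\E_n)$ identifies the graded dual of $\efock^n$
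with the weight $n$ part $\pol[t^{-1}]_n$ of $\pol[t^{-1}]$. The functionals which
factor through $\fock^n$ correspond to the polynomials.
\end{lemma}

\subsection{Vector fields}

Write $\mathbf p(\sum h_kz^k)=\sum p_k(h_k)$, so that
$\mathbf p(v)\E=\partial_{v'}\E$. For a polynomial $g(z,\xi)$ with coefficients
in $H$ and $g(0,0)=0$, define a differential operator $D_g$ on $\fock$, of order
at most $\deg_\xi g$, by
$$D_g\E=\mathbf p\big(g(z,\xi(z))\big)\E=\partial_{g'}\E,
\qquad g'=zg_z+g_\xi\xi'.$$
For example $D_{\gamma z^k}=p_k(\gamma)$. We have
$D_gD_h\E=\big(\mathbf p(g_\xi h')+\mathbf p(g)\mathbf p(h)\big)\E$, and hence
\begin{equation}\label{poisson}
[D_g,D_h]=D_{z(g_\xi h_z-g_zh_\xi)}.
\end{equation}

For $\gamma\in H$ and $k\ge0$ define vector fields
$$Q_{\gamma,k}=\partial_{\gamma\xi^k\xi'},\qquad
V_{\gamma,k}=\partial_{\gamma\xi^{k+1}}.$$
The $Q_{\gamma,k}$ are the flows of the Hopf hierarchy. Under lemma \ref{dual},
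$Q_{\gamma,k}$ is the transpose of $D_{\gamma\xi^{k+1}/(k+1)}$. Both vector fields
preserve the weight and lower the degree by $2k+\deg\gamma$. The operators
$Q_{1,0}$ and $V_{1,0}$ multiply by the weight and the length respectively.
The chain rule gives
\begin{equation}\label{VQ}
[V_{\gamma,k},Q_{\tilde\gamma,l}]=l\,Q_{\gamma\tilde\gamma,k+l}.
\end{equation}

\section{Removable singularities}\label{sec_poles}

In this section we assume that $\bar H\cdot\bar H=0$. We fix $n\ge1$ and put
$m=\half$. We show that a pole along $t=0$ can be detected on the $m$'th order
neighbourhood of the family $\xi=\alpha z/(1-z)$.

\subsection{Regular functions}

Let $\alpha,\epsilon_1,\dots,\epsilon_m$ be generic elements of $H$. Give the
coordinates of $\epsilon_j$ \emph{order} $j$, and those of $\alpha$ order $0$.
Let $S$ be the quotient of $\Q[\alpha,\epsilon]$ by the monomials of order
greater than $m$, and let $\mathfrak a\subset S$ be the ideal generated by the
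coordinates of $\alpha$. Put
\begin{equation}\label{family}
\xi^\circ=\frac{\alpha z}{1-z}+\sum_{j=1}^m\epsilon_jz^j.
\end{equation}
If $f\in\pol[t^{-1}]$ then $f(\xi^\circ)\in S[\alpha_0^{-1}]$.

\begin{definition}
A function $f\in\pol[t^{-1}]_n$ is \emph{$m$-regular} if
$f(\xi^\circ)\in\mathfrak a$. Let $\U$ be the largest space of $m$-regular
functions which is stable under all the $Q_{\gamma,k}$.
\end{definition}

\begin{theorem}\label{removable}
Every element of $\U$ is a polynomial.
\end{theorem}

The proof takes up the rest of this section. We first show that $\U$ has more
symmetry than its definition requires. This is an analogue of the invariance
of Mumford relations under Virasoro operators found in \cite{KLMP}.

\begin{proposition}\label{virasoro}
$\U$ is stable under all the $V_{\gamma,k}$.
\end{proposition}
\begin{proof}
Write $\xi=\xi^\circ$ and $\zeta=1-z$. Let $B$ be the even part of
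$H\otimes\Q[\alpha,\epsilon]$, and put
$B_l=\sum_{0\le i\le l}\alpha^i\zeta^{-i}B[\zeta]$. Then
$B_iB_l\subseteq B_{i+l}$, and $B_l=B\alpha^l\zeta^{-l}+B_{l-1}$ for $l\ge1$.
Both $\xi$ and $\alpha z/(1-z)$ lie in $\alpha\zeta^{-1}+B_0$, and
$\alpha\xi'\in\alpha^2\zeta^{-2}+B_1$. Hence
$\alpha\xi^{l-2}\xi'\in\alpha^l\zeta^{-l}+B_{l-1}$ for $l\ge2$. Starting from
$\xi^{k+1}\in B_{k+1}$ and removing the poles one at a time, we get
\begin{equation}\label{decomp}
\xi^{k+1}=\sum_{i=0}^{k-1}b_i\,\xi^i\xi'+b\,\frac{\alpha z}{1-z}+\sum_{j\ge0}\eta_jz^j,
\qquad b_i,b,\eta_j\in B,
\end{equation}
the last sum being finite. Putting $z=0$ shows $\eta_0=0$. The series in
$B((z^{-1}))$ whose coefficient of $z^j$ has order at least $j$, for all $j$,
form a $B$-algebra containing $\xi$, $\xi'$ and $z/(1-z)$. So $\eta_j$ has order
at least $j$.

It follows that $\delta\alpha=\gamma b\alpha$, $\delta\epsilon_j=\gamma\eta_j$
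defines a derivation $\delta$ of $S$ which preserves $\mathfrak a$, and that
$\eta_j$ vanishes over $S$ for $j>m$. Multiply \eqref{decomp} by $\gamma$ and
apply the chain rule. We find that
$(V_{\gamma,k}f)(\xi^\circ)-\delta\big(f(\xi^\circ)\big)$ is an $S$-linear
combination of the elements $(Q_{\gamma_l,i}f)(\xi^\circ)$. So if $f\in\U$ then
$V_{\gamma,k}f$ is $m$-regular. By \eqref{VQ} the space $\U+V_{\gamma,k}\U$ is
stable under all the $Q$'s, so it equals $\U$.
\end{proof}

\subsection{Restriction to a slice}

Suppose that theorem \ref{removable} is false. The substitution \eqref{family}
and the $Q_{\gamma_i,k}$ are homogeneous for the length, and for the grading in
which the $i$'th coordinate of every generic element counts $\deg\gamma_i$.
Hence $\U$ is graded by length and by degree. Degrees are non-negative, so we may
choose $f\in\U$ which is not a polynomial, is homogeneous of some length $\ell$,
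and has the least possible degree. By proposition \ref{virasoro},
\begin{equation}\label{invariant}
Q_{\gamma,k}f\text{ and }V_{\gamma,k}f\text{ are polynomials if }k\ge1
\text{ or }\gamma\in\bar H.
\end{equation}

Let $\tau=t+\bar\tau$ be a generic element of $H$, let $c$ and $\beta$ be scalar
variables, and put
\begin{equation}\label{slice}
\xi=\frac{z(\tau+\beta z)}{1-cz},\qquad
\varphi(\tau,c,\beta)=f(\xi)\in\Q[\tau,c,\beta][t^{-1}].
\end{equation}
A monomial of $\varphi$ has the form $t^{-j}\mu(\bar\tau)\,c^b\beta^a$, where
$\mu$ is a product of $r$ coordinates of $\bar\tau$. By homogeneity
\begin{equation}\label{homog}
n=-j+r+b+2a,\qquad \ell=-j+r+a.
\end{equation}

\begin{lemma}\label{bound}
If such a monomial occurs in $\varphi$ and $j\ge1$, then either $a\le m$ or
$b=r=0$.
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo $\Q[\tau,c,\beta]$. For an even element
$h\in H\otimes\Q[\tau]$ with scalar part $h_0$, let
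$f_k(h)\in\Q[\tau,c,\beta][t^{-1}]$ be the derivative of $f$ at the point
\eqref{slice} in the direction $hz\xi^k/(1-cz)$. In particular $f_0(h)$ is the
derivative of $\varphi$ in the direction $\dot\tau=h$.

Differentiating $(1-cz)\xi=\tau z+\beta z^2$ gives
$$2\xi-\xi'=\frac{z(\tau-c\xi)}{1-cz}.$$
Multiply this by $h\xi^k$ and use \eqref{invariant}. We obtain
$$c\,f_{k+1}(h)\equiv f_k(h\tau)\quad(k\ge1),\qquad
c\,f_1(h)\equiv f_0(h\tau)+(n-2\ell)h_0\varphi,$$
and therefore, for all $k\ge0$,
\begin{equation}\label{key}
c^{k+1}f_{k+1}(1)\equiv f_0(\tau^{k+1})+(n-2\ell)t^k\varphi.
\end{equation}
Now $\tau^{k+1}=t^k(t+(k+1)\bar\tau)$. So by \eqref{homog} the right hand side is
obtained from $\varphi$ by multiplying each monomial by
$$t^k\big(-j+(k+1)r+n-2\ell\big)=t^k(b+kr).$$

Take $k=j-1$. The given monomial times $t^k$ still has a pole, and the left hand
side of \eqref{key} is divisible by $c^j$. So either $b\ge j$ or $b+(j-1)r=0$.
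Unless $b=r=0$, both cases give $b+r\ge j$, and then $2a\le n$ by \eqref{homog}.
\end{proof}

\begin{lemma}\label{phi}
$\varphi$ is a polynomial.
\end{lemma}
\begin{proof}
Let $q$ be a scalar variable. At $(\tau,c,\beta)=(\alpha+q,1,-q)$ the series
\eqref{slice} is $\alpha z/(1-z)+qz$. As $f$ is $m$-regular,
$\varphi(\alpha+q,1,-q)$ is, modulo $q^{m+1}$, a polynomial which vanishes at
$\alpha=0$. By \eqref{homog}, distinct monomials of $\varphi$ stay distinct when
$c=1$. So $\varphi$ has no monomial with $j\ge1$ and $a\le m$. Lemma \ref{bound}
and \eqref{homog} now show that, if $\varphi$ is not a polynomial, then
$$\varphi=\kappa\,t^{-j}\beta^a+\varphi_+,\qquad
\kappa\ne0,\quad j\ge1,\quad a>m,\quad \ell=(n-j)/2,$$
with $\varphi_+$ a polynomial. In particular $\ell\le m<n$.

The first term vanishes modulo $q^{m+1}$, so $\varphi_+(q,1,-q)$ is divisible by
$q^{m+1}$. It is also a scalar multiple of $q^\ell$, so it is zero. Thus
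$f(qz)=\varphi(q,1,-q)=\pm\kappa q^\ell$. But $f$ has weight $n$, so $f(qz)$ is a
scalar multiple of $q^n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{removable}]
Write $f=t^{-j}G$, where $j\ge1$ and $G$ is a polynomial whose restriction $g$ to
the hyperplane $t=0$ is non-zero. The vector fields in \eqref{invariant} kill $t$,
so they kill $g$. By lemma \ref{phi}, $g$ vanishes on the part $t=0$ of the slice
\eqref{slice}.

Consider the point $\xi=z^2/(1-z)$, where $\tau=0$ and $c=\beta=1$. Varying
$\bar\tau$, $\beta$ and $c$ gives the tangent vectors $\gamma z/(1-z)$ for
$\gamma\in\bar H$, $\xi$, and $z\xi/(1-z)=\xi'-2\xi$. The vector fields in
\eqref{invariant} give the vectors
$$\gamma\xi^{k+1}=\gamma z^{2k+2}+\cdots,\qquad
\gamma\xi^k(\xi'-2\xi)=\gamma z^{2k+3}+\cdots$$
for $k\ge1$ or $\gamma\in\bar H$. Together these span $z\bar H+z^2H[[z]]$ modulo
any power of $z$.

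Now $g$ depends only on $\xi_1,\dots,\xi_N$ for some $N$, and our vector fields
preserve the algebra of such functions. The lowest term of the Taylor expansion
of $g$ at the chosen point is constant in the directions of the vector fields,
and is zero on the span of the tangent vectors to the slice. So it is zero, and
$g=0$, a contradiction.
\end{proof}

\section{Hilbert schemes and their Fock space}

We now return to $H=H^*(X,\Q)$. We recall the geometry that we need, and then
identify $R_n$ with $\efock^n$.

If $X$ is not projective, $\ch(\Oo_Z)$ is taken with supports in $Z$. As $Z$ is
proper over $X^{[n]}$, a class supported on $Z$ gives an element of
$H^*(X^{[n]})\otimes H^*_c(X)$. This explains \eqref{ev}, and shows that $\ev_n$
takes $\I$ to the universal ideal sheaf $\I_Z$.

\subsection{Hecke correspondences}

Let $N\subset X^{[n-1]}\times X^{[n]}$ be the scheme of pairs $W\subset Z$. It
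carries the line bundle $\mathcal L=\I_W/\I_Z$ and a map to $X$, the support of
$\I_W/\I_Z$, with graph $\Gamma\subset N\times X$. Putting $y=c_1(\mathcal L)$
makes each $g\in H[y]$ a class on $N$. Let $T(g):\fock^{n-1}\to\fock^n$ be the
operator which pulls back to $N$, multiplies by $g$, and pushes forward.

The scheme $N$ is smooth of dimension $2n$. The projection
$\rho:N\to X^{[n-1]}\times X$ identifies it with $\PP(\I_W)$, with
$\Oo(1)=\mathcal L$. The projection $\sigma:N\to X^{[n]}\times X$ identifies it
with $\PP(\mathcal Ext^2(\Oo_Z,\Oo))$, with $\Oo(1)=\mathcal L^{-1}\otimes K^{-1}$.
See \cite{ES,EGL}. The following consequences are standard
\cite{EGL,negut,MMSV}; we include the argument in order to keep track of supports.

\begin{lemma}\label{hecke}
i) $\rho_*(y^k)=c_k(-\I_W^\vee)$.

ii) $\sigma_*\big((-y-K)^k\big)=c_{k+2}(\I_Z)$, as classes supported on $Z$.

iii) $\ev_n\circ\,T(g)=T(g)\circ\ev_{n-1}$, and \eqref{PT} holds on $\fock$.
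\end{lemma}
\begin{proof}
A universal ideal sheaf has a resolution $0\to E_1\to E_0$ by bundles of ranks
$a$ and $a+1$. For $\I_W$ this exhibits $N$ as the zero scheme of a section of
$E_1^\vee(1)$ on $\PP(E_0)$. For $\I_Z$ it exhibits $N$ as the zero scheme of a
section of $E_0(1)$ on $\PP(E_1^\vee)$. Both sections are regular, by dimension.
Pushing forward Euler classes gives (i), and gives (ii) without supports.

By the Hilbert-Burch theorem, both sides of (ii) are pulled back from
equivariant classes on $\Hom(\C^a,\C^{a+1})$ supported on the non-injective maps.
Here the group consists of the pairs in $GL_a\times GL_{a+1}$ with equal
determinants. The injective maps form one orbit, with equivariant cohomology
$H^*(BGL_a)$, and restriction to this orbit is surjective. So forgetting supports
is injective in the universal case, and (ii) follows.

The sequence $0\to\mathcal L\otimes\Oo_\Gamma\to\Oo_Z\to\Oo_W\to0$ and
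Riemann-Roch for $\Gamma$ give $\ev_nP(h)-\ev_{n-1}P(h)=h$ on $N$. This is
\eqref{PT}, and together with (ii) it gives the formula \eqref{T}.
\end{proof}

\subsection{The Calogero-Sutherland operator}

Let $p_k(\gamma)$ be $(-1)^{k-1}$ times Nakajima's creation operator, and let
$\Delta:H\to H\otimes H$ be push forward along the diagonal. The two theorems
below are proved for quasi-projective surfaces in \cite[\S\S2--4]{NW}.

\begin{theorem}[Grojnowski \cite{groj}, Nakajima \cite{nak}]
The operators $p_k(\gamma)$ identify $\oplus_nH^*(X^{[n]},\Q)$ with the space
$\fock$ of section \ref{sec_fock}, preserving weight and degree. We have
$p_1(\gamma)=T(\gamma)$, and the unit of $H^*(X^{[n]})$ is $p^n/n!$.
\end{theorem}

\begin{theorem}[Lehn \cite{lehn}]\label{lehn}
Cup product with $P(y)=c_1(\Oo^{[n]})$ is the second order differential operator
$\lehn$ with $\lehn 1=0$ and
\begin{gather*}
[[\lehn,p_a(\gamma)],p_b(\tilde\gamma)]=ab\,p_{a+b}(\gamma\tilde\gamma),\\
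\lehn\big(p_k(\gamma)\big)=\binom k2p_k(K\gamma)-\frac k2\sum_{a+b=k}p_ap_b(\Delta\gamma).
\end{gather*}
\end{theorem}

By \eqref{PT} we have $T(\gamma y^k)=(\ad\lehn)^kp_1(\gamma)$. In particular
$T(y)=D_{z\xi}$ is the derivation $p_k(\gamma)\mapsto k\,p_{k+1}(\gamma)$, and
\begin{equation}\label{pk}
k!\,p_{k+1}(\gamma)=(\ad T(y))^k\,T(\gamma).
\end{equation}

\subsection{The integrals of motion as a Fock space}

The first step in the next proof is a form of the stability theorem of
\cite{lqw2}.

\begin{proposition}\label{ident}
The operators $P(g)$ and $T(g)$ on $\fock$ are admissible. There are isomorphisms
$R_n\cong\efock^n$, for $n\in\Z$, which commute with these operators and identify
$\ev_n$ with the map $\efock^n\to\fock^n$. In particular $J_n$ is spanned by the
elements $wp^{(j)}$ of weight $n$ with $w\in\fock'$ and $j<0$.
\end{proposition}
\begin{proof}
The operator $\lehn-D_{\xi^2/2}$ has order at most one. By \eqref{poisson} and
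induction, $T(\gamma y^k)-D_{\gamma z\xi^k}$ has order less than $k$. Write
$\delta=[\,\cdot\,,p]$. Then $\delta P(\gamma y^k)=T(\gamma y^k)$ and
$\delta^kT(\gamma y^k)=k!\,p_{k+1}(\gamma)$. So both operators are admissible, and
$$e^{-p}P(\gamma y^k)e^p=\frac{p_{k+1}(\gamma)}{k+1}
+(\text{operators raising the weight by at most }k).$$
The map $\prod_n\ev_n:R\to\prod_n\fock^n$ is $f\mapsto f\cdot e^p$. Filter $R$ by
placing $P(\gamma y^k)$ in step $k+1$, and filter $\fock$ by weight. The formula
shows that $f\mapsto e^{-p}(f\cdot e^p)$ is an isomorphism on associated graded
spaces. Hence $R\cong\fock e^p$.

Now send $ve^p$ to the weight $n$ part of $v\sum_{j\in\Z}p^{(j)}$. These maps
commute with admissible operators, since $\partial_p$ fixes both $e^p$ and
$\sum p^{(j)}$. As $P(1)$ is the weight operator, we get a map $R_n\to\efock^n$.
For a monomial $w\in\fock'$ of weight $d$ we have
$$P(1)\cdot wp^ie^p=(d+i)\,wp^ie^p+wp^{i+1}e^p.$$
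So the elements $we^p$ span $R_n$. Their images $wp^{(n-d)}$ form a basis of
$\efock^n$.
\end{proof}

We use this identification from now on. The next lemma lifts Lehn's formula for
the Chern classes of tautological bundles \cite{lehn} to $R_n$.

\begin{lemma}\label{chern}
$C_n(\alpha)=\E_n\big(\alpha z/(1-z)\big)$.
\end{lemma}
\begin{proof}
By \eqref{PT}, $C_n(\alpha)\,T(1)=T(\alpha+y)\,C_{n-1}(\alpha)$. So
$\ev_nC_n(\alpha)=T(\alpha+y)^n1/n!$, and
$$\sum_ns^n\ev_nC_n(\alpha)=\exp\sum_ks^kp_k(\alpha)/k,$$
since both sides solve $dG/ds=(p_1(\alpha)+T(y))G$ with $G(0)=1$.

Put $s=\alpha_0^{-1}$. The left hand side is now the image in $\fock e^p$ of the
exponential in \eqref{C}, which has coefficients in $R$ and is independent of $n$.
The right hand side maps to $\E_n(\sum_k\alpha\alpha_0^{-k}z^k)$ in $\efock^n$.
This equals $\alpha_0^{-n}\E_n(\alpha z/(1-z))$.
\end{proof}

\section{Hecke operators and relations}

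In this section we prove theorem \ref{main}. A single degeneration removes $K$,
$\Delta$ and the product on $\bar H$, and puts us in the situation of section
\ref{sec_poles}.

\subsection{Degeneration}

Grade $\fock$ and $\efock$ by \emph{height}, where $p_k(\gamma)$ has height
$(\deg\gamma)^2$ and $p^{(j)}$ has height $0$. Let $H^\circ$ be the space $H$ with
the product for which $\bar H\cdot\bar H=0$. Write $D_g^\circ$ for the operators
of section \ref{sec_fock} attached to $H^\circ$.

\begin{lemma}\label{degen}
For homogeneous $\gamma$, the operators
$$T(\gamma y^k)-D^\circ_{\gamma z\xi^k}\qquad\text{and}\qquad
P(\gamma y^k)-D^\circ_{\gamma\xi^{k+1}/(k+1)}$$
on $\efock$ raise the height by more than $(\deg\gamma)^2$. The two operators
$D^\circ$ raise it by exactly $(\deg\gamma)^2$.
\end{lemma}
\begin{proof}
The last statement is clear. The first concerns the coefficients $D_{ab}$ of an
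admissible operator, so it can be checked on $\fock$.

In theorem \ref{lehn}, multiplying by $K$ raises the height, and so does
multiplying two classes of positive degree. So does $\Delta$: a component of
$\Delta\gamma$ in $H^i\otimes H^j$ has $i+j=\deg\gamma+4$ and $i,j\le4$, whence
$i^2+j^2>(\deg\gamma)^2$. Thus $\lehn-D^\circ_{\xi^2/2}$ raises the height. The
claim for $T(\gamma y^k)=(\ad\lehn)^kp_1(\gamma)$ follows from \eqref{poisson}.

Let $D$ be the second operator in the lemma. It kills $1$. By \eqref{PT},
\eqref{poisson} and what we have just proved, $[D,T(\tilde\gamma y^l)]$ raises the
height by more than $(\deg\gamma)^2+(\deg\tilde\gamma)^2$. By \eqref{pk}, a
monomial of height $h$ is a linear combination of vectors
$T(\gamma_{i_1}y^{l_1})\cdots T(\gamma_{i_s}y^{l_s})1$ with
$\sum_a(\deg\gamma_{i_a})^2=h$. Commuting $D$ through such a product proves
the claim.
\end{proof}

\subsection{Completeness}

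\begin{proposition}\label{complete}
We have $M_{n,m}\subseteq J_n$ for $m<n$, and $M_{n,\half}=J_n$.
\end{proposition}
\begin{proof}
By lemma \ref{chern}, $\ev_{n-j}C_{n-j}(\alpha)$ is a polynomial without constant
term when $j<n$. With lemma \ref{hecke}(iii) this gives the inclusion.

Put $m=\half$ and $M=M_{n,m}$. This ideal is graded by degree. Let
$\Gr M\subseteq\efock^n$ be the span of the terms of lowest height of its
homogeneous elements. Then $\Gr M$ and $M$ have the same finite dimension in each
degree. As $M$ is an ideal, lemma \ref{degen} shows that $\Gr M$ is stable under
the operators $D^\circ_{\gamma\xi^{k+1}}$.

Let $\xi^\circ$ be the series \eqref{family}. By Taylor's formula and lemma
\ref{chern}, the coefficient in $\E_n(\xi^\circ)$ of a monomial in $\epsilon$ of
order $j\le m$ is $v\,C_{n-j}(\alpha)$, where $v\in\fock^j$ is a scalar multiple
of a monomial. By \eqref{pk}, multiplication by $v$ is a linear combination of
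products of $j$ Hecke operators. So the singular coefficients of
$v\,C_{n-j}(\alpha)$ lie in $M$. By lemma \ref{chern} they are homogeneous for
degree and height, so they also lie in $\Gr M$.

Hence the annihilator of $\Gr M$ in $\pol[t^{-1}]_n$ consists of $m$-regular
functions, and is stable under the vector fields $Q_{\gamma,k}$ of $H^\circ$. By
theorem \ref{removable} it consists of polynomials. By lemma \ref{dual} and
proposition \ref{ident} this says that $\Gr M\supseteq J_n$. As $M\subseteq J_n$,
comparing dimensions in each degree gives $M=J_n$.
\end{proof}

\subsection{Sharpness}

The following finishes the proof of theorem \ref{main}.

\begin{proposition}\label{sharp}
If $n\ge2$ and $m=\half-1$, then $M_{n,m}\ne J_n$.
\end{proposition}
\begin{proof}
Work modulo the span of the monomials of positive height. By lemma \ref{degen}
this subspace is stable under all $P(g)$ and $T(g)$, and contains their images
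when $g\in\bar H[y]$. By lemma \ref{chern} it contains the coefficient in
$C_{n-j}(\alpha)$ of any monomial involving $\bar\alpha$. So the image of
$M_{n,m}$ is generated, under the $P(y^k)$ with $k\ge1$, by the elements
$$T(y^{k_1})\cdots T(y^{k_j})\,c_i,\qquad j\le m,\quad i\ge n-j,$$
where $c_i$ is the coefficient of $\alpha_0^{n-j-i}$ in $C_{n-j}(\alpha)$. Such an
element has degree $2(i+k_1+\dots+k_j)$. The image is therefore zero in degrees
less than $2(n-m)$, and has dimension at most one in degree $2(n-m)$.

Write $p_k=p_k(1)$. If $n=2d+1$ then $n-m=d+2$, and $J_n$ contains
$p_2^{d+1}p^{(-1)}$, of degree $2(d+1)$. If $n=2d$ then $n-m=d+1$, and $J_n$
contains $p_2^{d+1}p^{(-2)}$ and $p_3p_2^{d-1}p^{(-1)}$, both of degree $2(d+1)$.
These monomials have height zero, so in each case $J_n$ is larger than $M_{n,m}$.
\end{proof}

\begin{example}
Let $X=\C^2$ and $n=3$. Formula \eqref{T} gives $T(y^k)1=(k+1)P(y^k)$. The
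relations with $j=0$ are $c_i=0$ for $i\ge3$, which leave $\Q[c_1,c_2]$. The
substitution in \eqref{T} sends $c_2\in R_2$ to $c_2-yc_1+y^2$, where $y=-u$. So
the relations with $j=1$ include
$$T(1)c_2=c_1^2-3c_2,\qquad T(y)c_2=c_1^3-4c_1c_2.$$
The quotient by these is $\Q[c_1]/(c_1^3)=H^*((\C^2)^{[3]},\Q)$.
\end{example}

\section{The Mumford relations}

In this section $X$ is projective. We show that the Mumford relations from
$X^{[0]},\dots,X^{[m]}$ generate $M_{n,m}$, so that theorem \ref{mumford} follows
from theorem \ref{main}. The residue computation follows Negu\c t's method for
commuting Hecke operators with the Ext operator \cite{negut}. We need it in $R_n$,
and not only in cohomology.

For a class $\mathcal W$ of rank $r$ write
$e(\mathcal W,u)=\sum_kc_k(\mathcal W)u^{r-k}$. Thus $Y(u)=e(\I,u)$. Put
$Y_W(v)=e(-\I_W^\vee,v)$, and write
$A_{n,m}(w)=\int_{X^{[m]}}w\,A_{n,m}(\alpha)$.

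\begin{proposition}\label{commute}
Let $g\in H[y]$ and $w\in\fock^m$. Then
$$T(g)\,A_{n-1,m}(w)-A_{n,m+1}\big(T(g(y-\alpha))\,w\big)$$
is an $R_n[\alpha]$-linear combination of series $A_{n,m}(\tilde w)$ with
$\tilde w\in\fock^m$.
\end{proposition}
\begin{proof}
Formulae \eqref{ev} and \eqref{C} attach a series to any family $\mathcal V$ of
classes on $X$ with $\ch_0=\ch_1=0$, used in place of $\Oo_Z$. This series is
multiplicative in $\mathcal V$. If $\Gamma$ is the graph of a map to $X$ and
$\mathcal V=\mathcal W\otimes\Oo_\Gamma$, then
$\ch(\mathcal V)\td_X=\ch(\mathcal W)[\Gamma]$, so the series is
$e(\mathcal W|_\Gamma,\alpha)$.

The substitution in \eqref{T} adds $\mathcal L\otimes\Oo_\Gamma$ to $\I$, where
$\mathcal L$ is a formal line bundle with $c_1(\mathcal L)=-u-K$. So it takes
$A_{n-1,m}(\alpha)$ to $A_{n,m}(\alpha)\,Y_W(\alpha-K-u)$.

On the Hecke correspondence between $X^{[m]}$ and $X^{[m+1]}$, adding a point to
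$W$ subtracts $\mathcal L\otimes\Oo_\Gamma$ from $\I_W$. As
$\Oo_\Gamma^\vee=K^{-1}\otimes\Oo_\Gamma$, the pull back of $A_{n,m+1}(\alpha)$ is
$A_{n,m}(\alpha)\,Y(\alpha-K-y)$.

Put $\theta=\alpha-K$ and $\Phi(u,v)=g(-u-K)Y(u)Y_W(v)$. By \eqref{T} and lemma
\ref{hecke}(i), the difference in the proposition is
$$\int_{X^{[m]}\times X}w\,A_{n,m}(\alpha)\,
\big(\Res_u\Phi(u,\theta-u)-\Res_v\Phi(\theta-v,v)\big),$$
where both terms are expanded in $\alpha_0^{-1}$. A monomial $u^av^b$ of $\Phi$
contributes the sum of the residues of $u^a(\theta-u)^bdu$ at $0$ and at $\theta$.
This is the coefficient of $u^{-1}$ in the expansion at infinity. It is a
polynomial in $\theta$, and is zero if $a+b<-1$. Only finitely many monomials of
$\Phi$ have $a+b\ge-1$, so the bracket is a polynomial in $\alpha$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mumford}]
Let $M'_{n,m}$ be the ideal generated by the Mumford relations from
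$X^{[0]},\dots,X^{[m]}$. As $A_{n,0}=C_n$, we have $M'_{n,0}=M_{n,0}$.

The series whose singular coefficients lie in a given ideal of $R_n$ form an
$R_n[\alpha]$-module. The map $g\mapsto g(y-\alpha)$ is an automorphism of
$H[y]\otimes\Q[\alpha]$, and the vectors $T(g)w$ span $\fock^{m+1}$ by \eqref{pk}.
So proposition \ref{commute} shows that $M'_{n,m+1}$ is generated by $M'_{n,m}$
and the singular coefficients of the series $T(g)A_{n-1,m}(w)$. Using \eqref{PT}
and induction on $m$, we get
\begin{equation}\label{recursion}
M'_{n,m+1}=M'_{n,0}+\sum_gR_n\cdot T(g)M'_{n-1,m}.
\end{equation}
The ideals $M_{n,m}$ satisfy the same recursion, so $M'_{n,m}=M_{n,m}$. Now apply
theorem \ref{main}.
\end{proof}

Theorem \ref{mumford} uses all the coordinates of $\alpha$. If one allows every
$m<n$, then fewer are needed.

\begin{proposition}
The Mumford relations from $X^{[0]},\dots,X^{[n-1]}$, with $\alpha$ restricted to
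$H^0\oplus H^1\oplus H^2$, generate $J_n$. In particular, if $b_1(X)=0$ then $J_n$
is generated by the K\"unneth components of $c_{n+m}(E_\Oo)$ and of $c_k(E_L)$,
where $m<n$, $k>n+m$, and $L$ is a topological line bundle.
\end{proposition}
\begin{proof}
Proposition \ref{ident} and \eqref{pk} show that $J_n$ is spanned by products of
$n-1$ Hecke operators applied to $J_1$. The recursion \eqref{recursion} holds for
restricted $\alpha$, with the same proof. So we may assume $n=1$.

The relations then say that $P(y)=0$ and that
$P((\bar\alpha+y)^k)=P(\bar\alpha+y)^k$ for all $k$. By hard Lefschetz, $H$ is
generated by $H^1$ and $H^2$. So polarization shows that $P$ induces a surjective
ring homomorphism from $H$ to the quotient of $R_1$ by these relations. Its
composite with $\ev_1$ is the identity, so the quotient is $H$.
\end{proof}

The bound $\half$ is optimal for the number of Hecke operators, or of auxiliary
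points. We do not claim that the resulting list of relations is irredundant. The
proof of theorem \ref{removable} uses characteristic zero, and we do not know
whether the same bound holds with integer coefficients.

\end{document}
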